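# Cusp Universality for Wigner-Type Matrices without the Optimal Local Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Erdős, Krüger and Schröder that the eigenvalues of a complex Hermitian Wigner-type matrix have Pearcey statistics at every exact or approximate cusp of the density. We work under their assumptions and obtain the error $O(N^{-1/24+\epsilon})$ for every correlation function. Earlier proofs rest on an optimal local law at the cusp. We show that a crude resolvent bound suffices, by comparing with a matrix that has the same first three moments and a Gaussian component of fixed size.

## 1. Introduction

The Wigner–Dyson–Mehta conjecture predicts that, on the scale of individual eigenvalues, a large random matrix forgets the law of its entries. For complex Hermitian matrices with independent entries three limits occur, one for each local shape that the density can take [1, 3]. The sine kernel appears where the density is positive, and the Airy kernel at a square root edge. The *Pearcey kernel* appears at a cubic root cusp, where two components of the support meet.

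The Pearcey kernel was found by Brézin and Hikami [6] for a GUE matrix with an external source; see also [18]. More general deformations of the GUE were treated by Capitaine and Péché [7] and by Neuschel and Venker [16]. Universality for complex Wigner-type matrices is the main theorem of Erdős, Krüger and Schröder [10], and the real symmetric case followed in [8].

The proof in [10] uses a Gaussian component of variance $N^{-1/2+\epsilon}$. Removing this component opens a gap barely larger than the eigenvalue spacing $N^{-3/4}$, and the eigenvalues near that gap must be located with optimal precision. This calls for an optimal local law, which [10] proves by a diagrammatic expansion with an extra cancellation at the cusp. Erdős, Henheik and Riabov [9] later replaced the diagrams by the Zigzag method and covered correlated entries. Their argument also passes through the optimal local law.

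Here we prove the universality theorem of [10] without such a law. The proof has three ingredients.

*A Gaussian component of fixed size.* We match three moments of the given matrix by a matrix $\widehat H+\sqrt t\,U$, where $U$ is GUE and $t$ does not depend on $N$. The cusp then comes from a gap of order one in the spectrum of $\widehat H$. The correlation kernel can be analysed from macroscopic information on $\widehat H$ alone.

*A scalar reduction.* Inside this gap the Dyson equation of $\widehat H$ is a strict contraction. The instability of the original equation is therefore carried by one scalar analytic function $\zeta$. Its cubic Taylor polynomial identifies the Pearcey parameters, and it also gives the crude bound $\operatorname{Im}G_{ii}\le N^{-1/24+\epsilon}$ for the resolvent $G$ at the cusp.

*Comparison from the crude bound.* Every derivative of a microscopic linear statistic with respect to a matrix entry carries a factor $\operatorname{Im}G_{ii}$. With three matching moments, any bound $\operatorname{Im}G_{ii}\le N^{-c}$ therefore suffices to compare the two matrices. Rigidity would normally be used to control the number of eigenvalues in a microscopic window. We obtain the moments of this number from the comparison itself, by induction.

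The closest precedent is Johansson's work at the edge of Wigner matrices [15], which combines a fixed Gaussian component with the three moment theorem of Tao and Vu [17]. Our straight contours are a degenerate case of his bulk contours [15, Section 2.3], and the kernel asymptotics are a variant of those in [7, 16]. Green function comparison goes back to [12]. The splitting of the variance matrix is taken from [10], where $t$ is small. Lemma 3.1 is a form of the hyperbolic contraction argument of [13, 1], and the Schur complement and continuity arguments are standard; see [2]. Proposition 3.5 follows from the macroscopic results of [11], but we include a direct proof.

We quote only the solvability of the Dyson equation, Biane's description of the free convolution, the Brézin–Hikami–Johansson formula and textbook tools. Each is stated where it is used. We do not reprove the optimal local law or the rigidity estimates of [10], and we do not treat real symmetric or correlated matrices.

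**Notations.** We write $\mathbb H$ for the upper half plane. Products, quotients and inequalities of vectors are entrywise, and a vector multiplies a matrix as a diagonal matrix. We put $\langle u\rangle=N^{-1}\sum_i u_i$ and $\langle B\rangle=N^{-1}\operatorname{Tr}B$. The maximum norm and its operator norm are $\|\cdot\|$, the Euclidean norm is $\|\cdot\|_2$, and the Schatten norms are $\|\cdot\|_{(p)}$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the constants in the assumptions and on fixed parameters such as $k$, $F$, $\epsilon$. Throughout, $N$ is large and $\epsilon>0$ is small.

An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-N^{-D}$ for every $D$ and all $N\ge N_0(D)$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\epsilon Y$ w.o.p. for every $\epsilon>0$. The functions of $z$ that we estimate are w.o.p. Hölder continuous with constant $N^C$ on $\operatorname{Im}z\ge N^{-1}$. By a union bound over a grid, their bounds hold simultaneously in $z$. We take moments of such bounds only for variables whose moments grow polynomially in $N$, so exceptional events contribute negligibly.

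## 2. Main results

### 2.1. The Dyson equation

Let $H=A+W$, where $A=\operatorname{diag}(a)$ with $a\in\mathbb R^N$, and $W=W^*$ has independent centred entries $w_{ij}$, $i\le j$. Let $S=(s_{ij})$ with $s_{ij}=\mathbb E|w_{ij}|^2$. The *Dyson equation* is

$$-\frac1{m(z)}=z-a+Sm(z),\qquad z\in\mathbb H. \tag{2.1}$$

For every symmetric $S$ with non-negative entries it has a unique solution $m(z)\in\mathbb H^N$. This solution is analytic, and $\langle m(z)\rangle=\int(x-z)^{-1}\rho(dx)$ for a probability measure $\rho$ supported in $\{|x|\le\|a\|+2\|S\|^{1/2}\}$ [1, Theorem 2.1]. Under Assumption (B) below, $\rho$ has a continuous density, also denoted by $\rho$ (see Section 3.1).

### 2.2. Cusp universality

The assumptions are those of [10].

**(A) Bounded moments.** We have $\|a\|\le C_0$ and $\mathbb E|w_{ij}|^p\le C_pN^{-p/2}$ for all $p\in\mathbb N$.

**(B) Fullness.** For $i<j$ the covariance matrix of $(\operatorname{Re}w_{ij},\operatorname{Im}w_{ij})$ is at least $c_0/N$ times the identity. For the real diagonal entries, $s_{ii}\ge c_0/N$.

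**(C) Bounded solution.** For some $\tau\in\mathbb R$ and $\kappa>0$ we have $\|m(z)\|\le C$ whenever $|\operatorname{Re}z-\tau|<\kappa$.

A point $\mathfrak b\in[\tau-\kappa,\tau+\kappa]$ is a *physical cusp* with slope parameter $\gamma>0$ if one of the following holds. Here and below, $\approx$ means equality up to a factor $1+O(N^{-1/8})$.

(i) *Exact cusp.* The density vanishes at $\mathfrak b$, is positive in a punctured neighbourhood, and
$$\lim_{x\downarrow0}\frac{\rho(\mathfrak b+x)}{x^{1/3}}\approx\frac{\sqrt3\,\gamma^{4/3}}{2\pi}.\qquad\text{We set }\alpha=0.$$

(ii) *Small gap.* The point $\mathfrak b$ is the midpoint of a maximal interval $[\mathfrak e_-,\mathfrak e_+]$ on which $\rho$ vanishes, of length $0<\Delta\lesssim N^{-3/4}$, and
$$\lim_{x\downarrow0}\frac{\rho(\mathfrak e_++x)}{x^{1/2}}\approx\frac{2^{1/3}\gamma^{4/3}}{\sqrt3\,\pi\Delta^{1/6}}.\qquad\text{We set }\alpha=3\Big(\frac{\gamma\Delta}4\Big)^{2/3}N^{1/2}.$$

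(iii) *Small minimum.* The density has a local minimum at $\mathfrak b$, with $0<\rho(\mathfrak b)\lesssim N^{-1/4}$ and
$$\rho''(\mathfrak b)\approx\frac{3\gamma^8}{4\pi^6\rho(\mathfrak b)^5}.\qquad\text{We set }\alpha=-\Big(\frac{\pi\rho(\mathfrak b)}\gamma\Big)^2N^{1/2}.$$

In [10, (2.4a)–(2.4e)] these cases are defined by formulas for $\rho$ in a whole neighbourhood. The shape functions there satisfy $\Psi_{\rm edge}(\lambda)=\sqrt\lambda/3+o(\sqrt\lambda)$ and $\Psi_{\min}(\lambda)=\lambda^2/18+o(\lambda^2)$. Letting $x\to0$ in those formulas gives (i)–(iii) with the same $\gamma$. Thus the hypothesis of [10] implies ours.

For $0<\varphi<\pi/2$, let $\Xi_\varphi$ consist of the rays from $\pm\infty e^{i\varphi}$ to $0$ and from $0$ to $\pm\infty e^{-i\varphi}$. The Pearcey kernel is

$$K_\alpha(x,y)=\frac1{(2\pi i)^2}\int_{\Xi_{\pi/4}}dz\int_{-i\infty}^{i\infty}dw\,\frac{\exp\big(-\frac{w^4}4+\frac{\alpha w^2}2-yw+\frac{z^4}4-\frac{\alpha z^2}2+xz\big)}{w-z}. \tag{2.2}$$

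Let $p_k^{(N)}$ be the joint law of $k$ eigenvalues of $H$ with distinct, uniformly chosen indices. We write it as a density.

**Theorem 2.1.** *Assume (A)–(C), and let $\mathfrak b$ be a physical cusp. For every $k\in\mathbb N$, $\epsilon>0$ and $F\in C_c^\infty(\mathbb R^k)$,*

$$\int_{\mathbb R^k}F(\boldsymbol x)\left[\frac{N^{k/4}}{\gamma^k}\,p_k^{(N)}\Big(\mathfrak b+\frac{\boldsymbol x}{\gamma N^{3/4}}\Big)-\det\big(K_\alpha(x_i,x_j)\big)_{i,j=1}^k\right]d\boldsymbol x=O\big(N^{-1/24+\epsilon}\big).$$

This is [10, Theorem 2.3], with an explicit exponent in place of the unspecified $c(k)$.

### 2.3. A crude resolvent bound

A Hermitian random matrix is *admissible with profile $V$* if its entries on and above the diagonal are independent, its mean is $A$, its variance matrix is $V$, and it satisfies (A), possibly with other constants. The next proposition replaces the optimal local law.

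**Proposition 2.2.** *Under the assumptions of Theorem 2.1, let $X$ be admissible with profile $S$. Put $G(z)=(X-z)^{-1}$ and $z_0=\mathfrak b+iN^{-3/4}$. Then w.o.p.*

$$\max_{i,j}|G_{ij}(z_0)|\lesssim1,\qquad \max_i\operatorname{Im}G_{ii}(z_0)\le N^{-1/24+\epsilon}.$$

*The estimate is uniform over all such $X$ with given moment constants.*

The optimal exponent is $-1/4$. For universality any negative exponent is enough.

## 3. Resolvent bounds

### 3.1. Stability and shape analysis

We begin with stability far from the real axis.

**Lemma 3.1.** *Let $S$ be any symmetric matrix with non-negative entries, and let $\eta=\operatorname{Im}z>0$. If $g\in\mathbb H^N$ satisfies $-1/g=z-a+Sg+d$ with $\|d\|\le\eta/2$, then $\|g-m(z)\|\le2\eta^{-2}\|d\|$.*

*Proof.* Subtracting the two equations gives

$$g-m=gm\,\big(S(g-m)+d\big). \tag{3.1}$$

Let $p=\sqrt{\operatorname{Im}g\,\operatorname{Im}m}$ and $\lambda=\max_i|g_i-m_i|/p_i$. The imaginary parts of the equations and the Cauchy–Schwarz inequality give

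$$\frac p{|gm|}\ge\sqrt{(\eta/2+S\operatorname{Im}g)(\eta+S\operatorname{Im}m)}\ge\frac\eta{\sqrt2}+Sp.$$

At a maximising index, (3.1) yields $\lambda\big(\eta/\sqrt2+(Sp)_i\big)\le\lambda(Sp)_i+\|d\|$. Hence $\lambda\le\sqrt2\|d\|/\eta$. Finally $p\le\sqrt2/\eta$, because $|g|\le2/\eta$ and $|m|\le1/\eta$. ∎

From now on fix

$$t=c_0/2,\qquad \widehat s_{ij}=s_{ij}-t/N.$$

By (A) and (B), we have $t/N\le\widehat s_{ij}\le(1-\vartheta)s_{ij}$ for a constant $\vartheta>0$. Let $\widehat m$ and $\widehat\rho$ be the solution and the measure associated with $(a,\widehat S)$. Define

$$\zeta(w)=w-t\langle\widehat m(w)\rangle,\qquad \omega(z)=z+t\langle m(z)\rangle.$$

Since $Su=\widehat Su+t\langle u\rangle$, uniqueness in (2.1) gives

$$m(z)=\widehat m(\omega(z)),\qquad \zeta(\omega(z))=z. \tag{3.2}$$

Thus $\rho$ is the free convolution of $\widehat\rho$ with the semicircle law of variance $t$.

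We use Biane's description of this convolution [5], which is also recalled in [7, Section 2.2]. Put

$$\Phi(x,y)=1-t\int\frac{\widehat\rho(ds)}{(s-x)^2+y^2},\qquad v(x)=\inf\{y\ge0:\Phi(x,y)\ge0\}.$$

Then $\zeta$ extends to a homeomorphism from $\{x+iy:y\ge v(x)\}$ onto $\overline{\mathbb H}$, whose inverse extends $\omega$. The map $\psi(x)=\zeta(x+iv(x))$ is an increasing homeomorphism of $\mathbb R$, and $\rho$ has a continuous density given by

$$\rho(\psi(x))=\frac{v(x)}{\pi t}. \tag{3.3}$$

Write $\omega(\mathfrak b)=x_0+iy_0$. Then $\psi(x_0)=\mathfrak b$ and $y_0=v(x_0)=\pi t\rho(\mathfrak b)\lesssim N^{-1/4}$.

**Lemma 3.2 (A gap of order one).** *There are $r,\delta\sim1$ such that $\widehat m$ extends analytically to $\mathbb D=\{|w-x_0|<r\}$, with the following properties for $w\in\mathbb D$.*

*(a) The function $\widehat m$ is real on the real axis, its derivatives of each fixed order are bounded, and $|\widehat m_i|\sim1$. Moreover $\operatorname{dist}(\mathbb D,\operatorname{supp}\widehat\rho)\gtrsim1$.*

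*(b) We have $\|(1-\widehat m(w)^2\widehat S)^{-1}\|\lesssim1$ and $\|\widehat m(w)-\widehat m(x_0)\|\le\delta/2$.*

*(c) If $\|g-\widehat m(x_0)\|\le\delta$ and $-1/g=w-a+\widehat Sg+d$, then $\|g-\widehat m(w)\|\lesssim\|d\|$.*

*Proof.* Take $z=\mathfrak b+i\eta$ with $\eta>0$ so small that $|\omega(z)-x_0|\lesssim N^{-1/4}$, and write $m=m(z)$. Assumption (C) extends to $\operatorname{Re}z=\mathfrak b$ by continuity, and $|\mathfrak b|\lesssim1$. Hence (2.1) gives $|m_i|\sim1$. The identity

$$\operatorname{Im}m=|m|^2(\eta+S\operatorname{Im}m)$$

and $s_{ij}\sim1/N$ show that $\operatorname{Im}m_i\sim\operatorname{Im}\omega(z)\lesssim N^{-1/4}$ for every $i$. They also show that $p=\operatorname{Im}m/\langle\operatorname{Im}m\rangle$ satisfies

$$p_i\sim1,\qquad |m|^2\widehat Sp\le(1-\vartheta)p. \tag{3.4}$$

Use the equivalent norm $\|g\|_*=\max_i|g_i|/p_i$. Consider the map

$$T_w(g)=-\frac1{w-a+\widehat Sg}$$

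on the ball $\mathcal B=\{\|g-u\|_*\le\delta_0\}$ centred at $u=\operatorname{Re}m$, where $\delta_0$ is a small constant. By (3.2), $T_{\omega(z)}(m)=m$. Therefore $T_w(g)=m+O(\delta_0)$ for $g\in\mathcal B$ and $|w-x_0|\le\delta_0$. By (3.4), the derivative $T_w(g)^2\widehat S$ has $*$-norm at most $1-\vartheta/2$.

Also $\|T_w(u)-u\|_*\lesssim|w-x_0|+N^{-1/4}$. So for $|w-x_0|<r_0$, with $r_0$ a small enough constant, $T_w$ is a contraction of $\mathcal B$ into itself, and its fixed point lies in the ball of half the radius.

The fixed point is the uniform limit of the iterates $T_w^n(u)$. It is therefore analytic in $w$, and real for real $w$. For $w\in\mathbb H$ the map $T_w$ sends $\overline{\mathbb H}^N$ into $\mathbb H^N$, so the fixed point lies in $\mathbb H^N$ and equals $\widehat m(w)$. Stieltjes inversion shows that $\widehat\rho$ has no mass in $(x_0-r_0,x_0+r_0)$.

Choose $\delta$ so that $\|g-\widehat m(x_0)\|\le\delta$ implies $g\in\mathcal B$, and then choose $r\le r_0/2$ small. Parts (a) and (b) follow from Cauchy's estimates and the bound on the derivative of $T_w$. In (c) we have $g-T_w(g)=gT_w(g)d=O(\|d\|)$, and the contraction property gives the claim. ∎

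The next lemma expresses the parameters of the cusp through the Taylor coefficients of $\zeta$.

**Lemma 3.3.** *There is $\xi\in\mathbb R$ with $|\xi-x_0|\lesssim N^{-1/4}$ such that $\beta:=-\zeta'''(\xi)/6\sim1$ and*

$$\zeta(\xi)=\mathfrak b+O(N^{-1}),\qquad t\gamma^2N^{1/2}\zeta'(\xi)\approx\alpha,\qquad \zeta''(\xi)=O(N^{-1/2}),\qquad \beta t^3\gamma^4\approx1. \tag{3.5}$$

*In particular $\gamma\sim1$, $|\alpha|\lesssim1$ and $\zeta'(\xi)=O(N^{-1/2})$.*

*Proof.* For real $x\in\mathbb D$ we have

$$\zeta'''(x)=-6t\int\frac{\widehat\rho(ds)}{(s-x)^4}\sim-1,\qquad \Phi(x,y)=\zeta'(x)-\frac{\zeta'''(x)}6y^2+O(y^4). \tag{3.6}$$

The expansion may be differentiated in both variables. If $\zeta'(x)\ge0$, then $v(x)=0$ and $\psi(x)=\zeta(x)$. Otherwise $v(x)>0$ and $\Phi(x,v(x))=0$.

*Case (i).* Take $\xi=x_0$. Then $\zeta(\xi)=\mathfrak b$ and $\zeta'(\xi)\ge0$, while $\zeta'<0$ in a punctured neighbourhood of $\xi$. Hence $\zeta'(\xi)=\zeta''(\xi)=0$, and

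$$\Phi(\xi+h,y)=\beta(y^2-3h^2)+O(|h|^3+y^3).$$

As $h\downarrow0$, this gives $v(\xi+h)=\sqrt3\,h+o(h)$ and

$$\psi(\xi+h)-\mathfrak b=-\beta(h+i\sqrt3\,h)^3+o(h^3)=8\beta h^3+o(h^3).$$

By (3.3), the limit in (i) equals $\sqrt3/(2\pi t\beta^{1/3})$. Thus $\beta t^3\gamma^4\approx1$.

*Case (ii).* Let $[x_-,x_+]=\psi^{-1}([\mathfrak e_-,\mathfrak e_+])$, which contains $x_0$. On $I=[x_-,x_+]\cap\mathbb D$ we have $\zeta'\ge0$ and $\zeta'''\sim-1$. Hence $\Delta\ge\int_I\zeta'\gtrsim|I|^3$. It follows that $[x_-,x_+]\subset\mathbb D$, and we can write $x_\pm=\xi\pm\ell$ with $\ell\lesssim N^{-1/4}$.

We have $\zeta(x_\pm)=\mathfrak e_\pm$, and maximality of the gap gives $\zeta'(x_\pm)=0$. Expand these four identities around $\xi$, and take sums and differences. The result is

$$\zeta'(\xi)=3\beta\ell^2+O(\ell^4),\quad \zeta''(\xi)=O(\ell^2),\quad \Delta=4\beta\ell^3+O(\ell^5),\quad \mathfrak b=\zeta(\xi)+O(\ell^4).$$

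In particular $\zeta''(x_+)\approx-6\beta\ell$. As $x\downarrow0$, the identity $\zeta(\omega(\mathfrak e_++x))=\mathfrak e_++x$ gives

$$\omega(\mathfrak e_++x)-x_+=i\sqrt{2x/|\zeta''(x_+)|}\,(1+o(1)).$$

Since $\operatorname{Im}\omega=\pi t\rho$ on $\mathbb R$, the limit in (ii) is

$$\approx\frac1{\pi t\sqrt{3\beta\ell}}\approx\frac{2^{1/3}}{\sqrt3\,\pi t\beta^{1/3}\Delta^{1/6}}.$$

Again $\beta t^3\gamma^4\approx1$. Finally $\zeta'(\xi)\approx3\beta^{1/3}(\Delta/4)^{2/3}$, which gives the stated value of $\alpha$.

*Case (iii).* Take $\xi=x_0$. We have $\partial_y\Phi(\xi,y_0)\approx2\beta y_0>0$, so $v$ is smooth near $\xi$. By (3.3) it has a local minimum there. Therefore $\Phi=\partial_x\Phi=0$ at $(\xi,y_0)$, and (3.6) gives

$$\zeta'(\xi)=-\beta y_0^2+O(y_0^4),\qquad \zeta''(\xi)=O(y_0^2),\qquad \mathfrak b=\operatorname{Re}\zeta(\xi+iy_0)=\zeta(\xi)+O(y_0^4).$$

Moreover $v''(\xi)=-\partial_x^2\Phi/\partial_y\Phi\approx3/y_0$ and $\psi'(\xi)=\zeta'(\xi+iy_0)\approx2\beta y_0^2$. With $y_0=\pi t\rho(\mathfrak b)$ we obtain

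$$\rho''(\mathfrak b)=\frac{v''(\xi)}{\pi t\,\psi'(\xi)^2}\approx\frac3{4\pi^6t^6\beta^2\rho(\mathfrak b)^5}.$$

Hence $\beta t^3\gamma^4\approx1$. The value of $\alpha$ follows from $\zeta'(\xi)\approx-\beta\pi^2t^2\rho(\mathfrak b)^2$. ∎

### 3.2. Probabilistic bound

Let $X$ be admissible with profile $V\in\{S,\widehat S\}$. In this section $w_{ij}$ denotes its centred entries. Write $G=(X-z)^{-1}$, $g_i=G_{ii}$ and $\eta=\operatorname{Im}z$. Let $G^{(i)}$ be the resolvent of the minor without row and column $i$, padded with zeros.

The Ward identity $\|G\mathbf e_i\|_2^2=\|G^*\mathbf e_i\|_2^2=\operatorname{Im}g_i/\eta$ and the rank one formula $G-G^{(i)}=G\mathbf e_i\mathbf e_i^*G/g_i$ give

$$\|G-G^{(i)}\|_{(1)}=\frac{\operatorname{Im}g_i}{\eta|g_i|}\le\frac1\eta. \tag{3.7}$$

We use the standard moment bound for quadratic forms [4, Lemma B.26]. It implies that, if $B$ is independent of row $i$ of $X$, then

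$$\sum_{k,l\ne i}w_{ik}B_{kl}w_{li}-\sum_{k\ne i}V_{ik}B_{kk}\prec\frac{\|B\|_{(2)}}N. \tag{3.8}$$

**Lemma 3.4.** *For bounded $z$ with $\eta\ge N^{-3/4}$ we have $-1/g=z-a+Vg+d$, where $d=Z+Z'$ and*

$$\mathbb EZ=0,\qquad |Z'_i|\lesssim\frac{\operatorname{Im}g_i}{N\eta|g_i|},\qquad \|d\|\prec\frac1{\sqrt N}+\sqrt{\frac{\langle\operatorname{Im}g\rangle}{N\eta}}+\frac1{N\eta}.$$

*Proof.* The Schur complement formula reads

$$-\frac1{g_i}=z-a_i-w_{ii}+\sum_{k,l\ne i}w_{ik}G^{(i)}_{kl}w_{li}. \tag{3.9}$$

Let $Z_i$ be the left side of (3.8) for $B=G^{(i)}$, minus $w_{ii}$. Let $Z_i'=\sum_kV_{ik}(G^{(i)}_{kk}-G_{kk})$. Then (3.7) bounds $Z'$. It also gives

$$\|G^{(i)}\|_{(2)}^2=\frac{\operatorname{Im}\operatorname{Tr}G^{(i)}}\eta\le\frac{N\langle\operatorname{Im}g\rangle}\eta+\frac1{\eta^2}.$$

Now (3.8) and $w_{ii}\prec N^{-1/2}$ bound $Z$. ∎

### 3.3. Bootstrapping

*Proof of Proposition 2.2.* Let $z=\mathfrak b+i\eta$. Suppose that a vector $g$ satisfies $-1/g=z-a+Sg+d$, and put $\Lambda=\|g-\widehat m(\xi)\|$. We claim that for a small constant $\delta_1>0$,

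$$\eta,\Lambda,\|d\|\le\delta_1\quad\Longrightarrow\quad\Lambda\le C\big(\eta+\|d\|+N^{-3/4}\big)^{1/3}. \tag{3.10}$$

To see this, set $w=z+t\langle g\rangle$ and $h=w-\xi$. Since $\xi=\zeta(\xi)+t\langle\widehat m(\xi)\rangle$, we have $h=O(\delta_1)$, so $w\in\mathbb D$. The equation for $g$ becomes $-1/g=w-a+\widehat Sg+d$. Lemma 3.2(c) gives $g=\widehat m(w)+O(\|d\|)$, and hence $\zeta(w)=z+O(\|d\|)$. Expanding $\zeta$ around $\xi$ and using Lemma 3.3, we find

$$|h|^3\lesssim\eta+\|d\|+N^{-1}+N^{-1/2}|h|+|h|^4.$$

For small $\delta_1$ this implies $|h|^3\lesssim\eta+\|d\|+N^{-3/4}$. Since $\Lambda\lesssim|h|+\|d\|$, the claim (3.10) follows.

Fix a constant $\eta_1\le\delta_1$ with $C(2\eta_1)^{1/3}\le\delta_1/4$. We first apply (3.10) to $g=m(z)$, with $d=0$. By (3.2), $\Lambda\lesssim N^{-1/4}$ for all sufficiently small $\eta$. By (3.10), $\Lambda$ takes no value in $(\delta_1/4,\delta_1]$ while $\eta\le\eta_1$. Continuity gives

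$$\|m(\mathfrak b+i\eta_1)-\widehat m(\xi)\|\le\delta_1/4.$$

Now let $g$ be the diagonal of $G(z)$. At $\eta=\eta_1$, Lemmas 3.4 and 3.1 give $\|g-m\|\prec N^{-1/2}$. So w.o.p. $\Lambda\le\delta_1/2$ at that point.

The vector $\widehat m(\xi)$ is real, so $\operatorname{Im}g_i\le\Lambda$. By Lemma 3.4, w.o.p. $\|d\|\le N^{-1/8+\epsilon}$ at every $\eta\in[N^{-3/4},\eta_1]$ where $\Lambda\le\delta_1$. Decreasing $\eta$ and using (3.10) and continuity again, we obtain

$$\max_i\operatorname{Im}g_i\le\Lambda\lesssim\big(\eta+N^{-1/8+\epsilon}\big)^{1/3},\qquad N^{-3/4}\le\eta\le\eta_1.$$

This proves the second bound. For the first, the Ward identity gives $|\partial_\eta G_{ij}|=|(G^2)_{ij}|\le\Lambda/\eta$. Integrating from $\eta_1$, where $|G_{ij}|\le1/\eta_1$, down to $N^{-3/4}$ gives $|G_{ij}(z_0)|\lesssim1$. ∎

### 3.4. Absence of eigenvalues in the gap

**Proposition 3.5.** *Let $\widehat H$ be admissible with profile $\widehat S$, and put $r_1=r/4$. Then w.o.p. $\widehat H$ has no eigenvalue in $[\xi-r_1,\xi+r_1]$, and*

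$$\big\langle(\widehat H-\xi)^{-k}\big\rangle=\int\frac{\widehat\rho(ds)}{(s-\xi)^k}+O_\prec(N^{-1}),\qquad 1\le k\le4.$$

*Proof.* Let $G=(\widehat H-w)^{-1}$, where $w=E+i\eta$ ranges over the rectangle $|E-\xi|\le r_1$, $N^{-1/3}\le\eta\le2r_1$. This rectangle lies in $\mathbb D$, and $\operatorname{Im}\widehat m\lesssim\eta$ on it by Lemma 3.2(a).

*Step 1: diagonal entries.* Put $\Lambda=\|g-\widehat m(w)\|$. At $\eta=2r_1$, Lemmas 3.4 and 3.1 give $\Lambda\prec N^{-1/2}$. Wherever $\Lambda\le\delta/2$, Lemmas 3.2(c) and 3.4 give w.o.p.

$$\Lambda\lesssim\|d\|\lesssim N^\epsilon\Big(N^{-1/2}+\sqrt{\Lambda/(N\eta)}\Big).$$

As $N\eta\ge N^{2/3}$, this forces $\Lambda\lesssim N^{-1/2+\epsilon}$. By continuity in $\eta$, we get $\Lambda+\|d\|\prec N^{-1/2}$ on the whole rectangle. In particular, w.o.p.

$$|g_i|\sim1,\qquad \operatorname{Im}g_i\lesssim\eta,\qquad \|G-G^{(i)}\|_{(1)}\lesssim1,\qquad \|Z'\|\lesssim N^{-1}. \tag{3.11}$$

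*Step 2: expectation.* By (3.1) and Step 1,

$$(1-\widehat m^2\widehat S)(g-\widehat m)=\widehat m^2Z+O_\prec(N^{-1}).$$

Since $\mathbb EZ=0$, Lemma 3.2(b) gives $\|\mathbb Eg-\widehat m\|\lesssim N^{-1+\epsilon}$.

*Step 3: fluctuation.* Let $Q(w)=N^{-1}\sum_j|\lambda_j-w|^{-4}$, where $\lambda_j$ are the eigenvalues of $\widehat H$. We claim that, for deterministic $q\ge1$,

$$Q(w)\prec q\quad\Longrightarrow\quad\langle G(w)\rangle-\langle\widehat m(w)\rangle\prec\sqrt q/N. \tag{3.12}$$

Differentiating (3.9) in the spectral parameter gives

$$\operatorname{Tr}G-\operatorname{Tr}G^{(i)}=\frac{(G^2)_{ii}}{g_i}=g_i(1+Y_i),\qquad Y_i=\sum_{k,l\ne i}w_{ik}\big((G^{(i)})^2\big)_{kl}w_{li}.$$

By (3.11), w.o.p. $|1+Y_i|\lesssim1$ and $\|G^{(i)}\|_{(4)}\le(NQ)^{1/4}+C$. Hence $\|(G^{(i)})^2\|_{(2)}\prec\sqrt{Nq}$. Let $Y_i^0=\sum_k\widehat s_{ik}((G^{(i)})^2)_{kk}$. Then (3.8) and Step 1 yield

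$$\operatorname{Tr}G=\operatorname{Tr}G^{(i)}+\widehat m_i(1+Y_i^0)+O_\prec\big(\sqrt{q/N}\big).$$

The first two terms do not depend on row $i$.

Condition successively on the upper left $i\times i$ corners of $\widehat H$. The $i$-th martingale difference $D_i$ of $\operatorname{Tr}G$ annihilates those two terms. Thus $\|D_i\|_{L^p}\lesssim N^\epsilon\sqrt{q/N}$ for every fixed $p\ge2$. Burkholder's inequality, in the form $\|\sum_i D_i\|_{L^p}^2\le C_p\sum_i\|D_i\|_{L^p}^2$, gives $\operatorname{Tr}G-\mathbb E\operatorname{Tr}G\prec\sqrt q$. Together with Step 2 this proves (3.12).

*Step 4: no eigenvalues.* Let $\eta\le r_1$ and $w'=E+2i\eta$. For real $\lambda$,

$$\operatorname{Im}\frac1{\lambda-w}-\frac12\operatorname{Im}\frac1{\lambda-w'}=\frac{3\eta^3}{|\lambda-w|^2|\lambda-w'|^2}\sim\frac{\eta^3}{|\lambda-w|^4}.$$

The integral of this function against $\widehat\rho$ is $O(\eta^3)$. Suppose that $Q(w)\prec q$. Since $Q(w')\le Q(w)$, we may apply (3.12) at both points. We obtain

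$$Q(w)\prec1+\frac{\sqrt q}{N\eta^3}\lesssim\sqrt q.$$

Start from the trivial bound $q=N^{4/3}$ and iterate. This gives $Q(w)\prec1$. An eigenvalue $\lambda\in[\xi-r_1,\xi+r_1]$ would give $Q(\lambda+iN^{-1/3})\ge N^{1/3}$, so w.o.p. there is none.

*Step 5: the real axis.* Put $r_2=r_1/2$. The function $f(w)=\langle G(w)\rangle-\langle\widehat m(w)\rangle$ is now w.o.p. analytic and $O(1)$ on $|w-\xi|\le r_2$. By (3.12) and reflection, $f\prec N^{-1}$ wherever $|\operatorname{Im}w|\ge N^{-1/3}$.

On the boundary circle we have $|(w-\xi)^2-r_2^2|=2r_2|\operatorname{Im}w|$. Therefore

$$f(w)\big((w-\xi)^2-r_2^2\big)^3\prec N^{-1}$$

on the whole circle. The maximum principle and Cauchy's estimates give $f^{(k-1)}(\xi)\prec N^{-1}$, as claimed. ∎

## 4. Cusp universality

We first construct the comparison matrix. Let $U$ be a GUE matrix with $\mathbb E|u_{ij}|^2=1/N$, and let $W'$ be a copy of $W$. Let $\sigma_{ij}=\sigma_{ji}$ be Bernoulli variables with mean $1/8$. Let $W''$ be a centred Hermitian Gaussian matrix with

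$$\operatorname{Cov}(w''_{ij})=\tfrac12\operatorname{Cov}(w_{ij})-t\operatorname{Cov}(u_{ij}),$$

where complex variables are viewed as vectors in $\mathbb R^2$. The right side is non-negative by (B). We take all these variables, for $i\le j$, independent of each other and of $H$. Define

$$\widehat H=A+(2\sigma_{ij}w'_{ij})_{i,j}+W'',\qquad \widetilde H=\widehat H+\sqrt t\,U.$$

We have $\mathbb E(2\sigma_{ij})^2=1/2$ and $\mathbb E(2\sigma_{ij})^3=1$. Hence the real and imaginary parts of each entry of $\widetilde H$ have the same joint moments as those of $H$, up to order three. The matrices $\widehat H$ and $\widetilde H$ are admissible with profiles $\widehat S$ and $S$.

For a Hermitian matrix $X$, write

$$x_j(X)=\gamma N^{3/4}(\lambda_j(X)-\mathfrak b),\qquad \Sigma_F(X)=\sum_{j_1,\dots,j_k\text{ distinct}}F\big(x_{j_1}(X),\dots,x_{j_k}(X)\big).$$

### 4.1. Correlation kernel as contour integral

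**Proposition 4.1.** *For every bounded, compactly supported $F$ on $\mathbb R^k$,*

$$\mathbb E\,\Sigma_F(\widetilde H)=\int F(\boldsymbol x)\det\big(K_\alpha(x_i,x_j)\big)_{i,j=1}^k\,d\boldsymbol x+O(N^{-1/9}).$$

*Proof.* Condition on $\widehat H$, with eigenvalues $\lambda_j$. By the Brézin–Hikami–Johansson formula ([14]; see [15, (2.1)]), the eigenvalues of $\widetilde H$ form a determinantal process with kernel

$$K(u,u')=\frac N{(2\pi i)^2t}\oint dz\int dw\,\frac{e^{N(w^2-2u'w-z^2+2uz)/(2t)}}{w-z}\prod_j\frac{w-\lambda_j}{z-\lambda_j}.$$

The $z$-contour encircles all $\lambda_j$ positively. The $w$-contour is an upward vertical line to its right.

We may work on the event of Proposition 3.5, because $|\Sigma_F|\le N^k\sup|F|$ on its complement. Put

$$q=t\gamma N^{-1/4},\qquad \mu_j=\frac q{\lambda_j-\xi}.$$

Substitute $u=\mathfrak b+x/(\gamma N^{3/4})$ and $u'=\mathfrak b+y/(\gamma N^{3/4})$, and replace $z,w$ by $\xi+qz$, $\xi+qw$. The resulting factor $e^{N\xi(u-u')/t}$ does not affect determinants. Dropping it, we find that the points $x_j(\widetilde H)$ have kernel

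$$\widetilde K(x,y)=\frac1{(2\pi i)^2}\oint dz\int dw\,\frac{P(w)}{P(z)}\,\frac{e^{xz-yw}}{w-z}. \tag{4.1}$$

Here

$$P(w)=e^{A_1w+A_2w^2/2}\prod_j\mathcal E(\mu_jw),\qquad \mathcal E(u)=(1-u)e^{u+u^2/2},$$

$$A_1=\frac{Nq}t(\xi-\mathfrak b)-\sum_j\mu_j,\qquad A_2=\frac{Nq^2}t-\sum_j\mu_j^2.$$

By Proposition 3.5, the four quantities $A_1$, $A_2$, $\sum_j\mu_j^3$, $\sum_j\mu_j^4$ equal, respectively,

$$\frac{Nq}t\big(\zeta(\xi)-\mathfrak b\big),\qquad \frac{Nq^2}t\zeta'(\xi),\qquad -\frac{Nq^3}{2t}\zeta''(\xi),\qquad \frac{Nq^4}t\beta,$$

up to errors $O(N^{-1/4+\epsilon})$. Lemma 3.3 therefore gives

$$|A_1|+|A_2-\alpha|+\Big|\sum_j\mu_j^3\Big|+\Big|\sum_j\mu_j^4-1\Big|\lesssim N^{-1/8},\qquad \max_j|\mu_j|\lesssim N^{-1/4}. \tag{4.2}$$

Since $\log\mathcal E(u)=-u^3/3-u^4/4+O(|u|^5)$ near zero, it follows that

$$P(w)=\exp\Big(\frac{\alpha w^2}2-\frac{w^4}4+O\big(N^{-1/8}\log^5N\big)\Big),\qquad |w|\le\log N. \tag{4.3}$$

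It remains to choose contours on which larger values of $z$ and $w$ are negligible.

### 4.2. Contour deformations

Split the $z$-contour into two loops, one around the positive poles and one around the negative poles. Move the $w$-line to $i\mathbb R$. The residue at $w=z$ is $e^{(x-y)z}$, whose integral over a closed loop vanishes, so (4.1) is unchanged.

The function $P(z)$ is a polynomial times $\exp(Nq^2z^2/(2t)+O(|z|))$. We can therefore open the two loops into $\Xi_{\pi/6}$. The singularity at the origin is integrable, since $|w-z|\gtrsim|w|+|z|$ on these contours. In (2.2) we may also replace $\Xi_{\pi/4}$ by $\Xi_{\pi/6}$, because $\operatorname{Re}z^4\le-|z|^4/2$ between them.

From $\mathcal E'(u)/\mathcal E(u)=-u^2/(1-u)$ we get, for all real $s$,

$$\log|\mathcal E(is)|=-\int_0^s\frac{p^3\,dp}{1+p^2}\le-\frac{s^4}{4(1+s^2)},$$

$$\log|\mathcal E(se^{\pm i\pi/6})|=\int_0^s\frac{p^3\,dp}{2(1-\sqrt3\,p+p^2)}\ge\frac{s^4}{16(1+s^2)}.$$

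Thus every factor of $P$ has the required sign on the whole contour, wherever the eigenvalue lies. By (4.2),

$$\sum_j\frac{\mu_j^4s^4}{1+\mu_j^2s^2}\gtrsim\min\{s^4,N^{1/2}s^2\}.$$

As $A_1,A_2=O(1)$, we conclude that for bounded $x,y$,

$$|P(w)e^{-yw}|\lesssim e^{-|w|^2}\quad(w\in i\mathbb R),\qquad |e^{xz}/P(z)|\lesssim e^{-|z|^2}\quad(z\in\Xi_{\pi/6}).$$

The corresponding factors in (2.2) obey the same bounds. Both integrals can therefore be restricted to $|z|,|w|\le\log N$, with error $O(N^{-1})$. Now (4.3) gives $\widetilde K(x,y)=K_\alpha(x,y)+O(N^{-1/9})$, uniformly on compact sets. Taking determinants and integrating against $F$ proves Proposition 4.1. ∎

### 4.3. Green function comparison

Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$. For smooth $\phi:\mathbb R\to\mathbb C$ with $|\phi|\le\chi$, put

$$L_\phi(X)=\sum_j\phi(x_j(X)),\qquad [\phi]=1+\|\phi\|_{C^6}.$$

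**Proposition 4.2.** *For any $k$ such functions $\phi_1,\dots,\phi_k$, the product $\Pi=\prod_lL_{\phi_l}$ satisfies*

$$\big|\mathbb E\,\Pi(H)-\mathbb E\,\Pi(\widetilde H)\big|\lesssim N^{-1/24+\epsilon}\prod_l[\phi_l].$$

*Proof.* Enumerate the pairs $i\le j$. Let $H_n$ take its first $n$ entries from $H$ and the others from $\widetilde H$. Each $H_n$ is admissible with profile $S$, so Proposition 2.2 applies uniformly in $n$. Write

$$H_n=Y+B,\qquad H_{n-1}=Y+\widetilde B,$$

where $B$ and $\widetilde B$ contain only the centred $n$-th entry and its conjugate. Both are independent of $Y$.

*Step 1: derivatives of linear statistics.* We claim that w.o.p., for all $\theta\in[0,1]$ and $1\le p\le4$,

$$\big|\partial_\theta^pL_\phi(Y+\theta B)\big|\lesssim[\phi]\,N^{-1/24+\epsilon}\,N^{p(-1/2+\epsilon)}. \tag{4.4}$$

Put $\eta_0=N^{-3/4}$ and $G_\theta(z)=(Y+\theta B-z)^{-1}$. Work on the event that $\|B\|\le N^{-1/2+\epsilon}$ and that Proposition 2.2 holds for $H_n$. The resolvent identity $G_\theta=G_1+(1-\theta)G_1BG_\theta$ first bounds the entries of $G_\theta(z_0)$ and then, with the Ward identity for $G_1$, its columns:

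$$\max_{i,j}|G_\theta(z_0)_{ij}|\lesssim1,\qquad \eta_0\max_i\|G_\theta(z_0)\mathbf e_i\|_2^2\lesssim N^{-1/24+\epsilon}.$$

Let $z=\mathfrak b+\eta_0(x+iy)/\gamma$ with $x,y$ bounded and $y\ne0$. For real $\lambda$ we have $|\lambda-z|\gtrsim|y|\,|\lambda-z_0|$. Hence the rows and columns of $G_\theta(z)$ have Euclidean norm at most $C/|y|$ times those of $G_\theta(z_0)$. Using also $G_\theta(z)=G_\theta(z_0)+(z-z_0)G_\theta(z_0)G_\theta(z)$, we get

$$|G_\theta(z)_{ij}|\lesssim|y|^{-1},\qquad \eta_0\big|(G_\theta(z)^2)_{ij}\big|\lesssim N^{-1/24+\epsilon}|y|^{-2}.$$

Since $B$ has at most two non-zero entries,

$$\eta_0\big|\partial_\theta^p\operatorname{Tr}G_\theta(z)\big|=p!\,\eta_0\big|\operatorname{Tr}G_\theta^2B(G_\theta B)^{p-1}\big|\lesssim N^{-1/24+\epsilon}\|B\|^p|y|^{-p-1}. \tag{4.5}$$

Let $\widetilde\phi(x+iy)$ be $\sum_{j\le5}\phi^{(j)}(x)(iy)^j/j!$, multiplied by a fixed smooth cutoff in $y$ that equals one near zero. Then $|\bar\partial\widetilde\phi|\lesssim[\phi]\,|y|^5$, and the Helffer–Sjöstrand formula reads

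$$L_\phi(Y+\theta B)=\frac{\eta_0}{\pi\gamma}\int_{\mathbb R^2}\bar\partial\widetilde\phi(x+iy)\,\operatorname{Tr}G_\theta\Big(\mathfrak b+\frac{\eta_0}\gamma(x+iy)\Big)\,dx\,dy.$$

Together with (4.5) this proves (4.4). Outside our event, the same formula and the trivial resolvent bound give the estimate $N^C[\phi]\,\|B\|^p$. So the exceptional event is negligible below.

*Step 2: replacement.* By (4.4) with $p=1$ and $\phi=\chi$, w.o.p.

$$|L_{\phi_l}(Y+\theta B)|\le L_\chi(Y+\theta B)\le1+L_\chi(H_n).$$

In each term of $\partial_\theta^4\Pi$ at least one factor is differentiated. Consequently

$$\mathbb E\sup_{0\le\theta\le1}\big|\partial_\theta^4\Pi(Y+\theta B)\big|\lesssim N^{-2-1/24+5\epsilon}M_{k-1}\prod_l[\phi_l],\qquad M_k:=\max_n\mathbb E\big(1+L_\chi(H_n)\big)^k.$$

The same holds for $\widetilde B$.

Expand $\Pi(Y+\theta B)$ and $\Pi(Y+\theta\widetilde B)$ to third order at $\theta=0$. The two Taylor polynomials have equal expectations, because three moments match. Summing over at most $N^2$ replacements gives, for every $n$,

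$$\big|\mathbb E\,\Pi(H_n)-\mathbb E\,\Pi(\widetilde H)\big|\lesssim N^{-1/24+5\epsilon}M_{k-1}\prod_l[\phi_l]. \tag{4.6}$$

*Step 3: moments of the eigenvalue count.* The power $L_\chi^k$ is a finite sum of statistics of the form $\Sigma_F$, in at most $k$ variables. So Proposition 4.1 gives $\mathbb E\,L_\chi(\widetilde H)^k\lesssim1$. Applying (4.6) with all $\phi_l=\chi$, we get $M_k\lesssim1+M_{k-1}$. Since $M_0=1$, induction gives $M_k\lesssim1$ for every fixed $k$. Insert this in (4.6) and rename $\epsilon$. ∎

*Proof of Theorem 2.1.* Choose $\chi$ so that $\prod_l\chi(x_l)=1$ on the support of $F$. By Fourier inversion,

$$F(\boldsymbol x)=\int_{\mathbb R^k}\widehat F(\boldsymbol s)\prod_l\chi(x_l)e^{is_lx_l}\,d\boldsymbol s,$$

where $\widehat F$ decays faster than any power.

For fixed $\boldsymbol s$, inclusion–exclusion writes the sum over distinct indices as a fixed linear combination of products of at most $k$ linear statistics. Their test functions have the form $\phi(x)=\prod_{l\in J}\chi(x)e^{is_lx}$ with $\emptyset\ne J\subset\{1,\dots,k\}$. They satisfy $|\phi|\le\chi$ and $[\phi]\lesssim(1+|\boldsymbol s|)^6$. Applying Proposition 4.2 and integrating over $\boldsymbol s$ gives

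$$\mathbb E\,\Sigma_F(H)=\mathbb E\,\Sigma_F(\widetilde H)+O\big(N^{-1/24+\epsilon}\big).$$

By the definition of $p_k^{(N)}$,

$$\mathbb E\,\Sigma_F(H)=\frac{N!}{(N-k)!\,N^k}\int F(\boldsymbol x)\,\frac{N^{k/4}}{\gamma^k}\,p_k^{(N)}\Big(\mathfrak b+\frac{\boldsymbol x}{\gamma N^{3/4}}\Big)\,d\boldsymbol x.$$

The prefactor is $1+O(N^{-1})$. Proposition 4.1 now completes the proof. ∎
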